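\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate]{label=\rm(\roman*)}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\tilde e}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
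\newcommand{\bfc}{\mathbf c}
\newcommand{\bfe}{\mathbf e}
\newcommand{\tA}{\widetilde A}
\newcommand{\LB}{\widetilde B}
\newcommand{\Gup}{\mathrm G^{\mathrm{up}}}
\newcommand{\PBW}{\mathrm{PBW}}
\newcommand{\STR}{\mathrm{STR}}
\newcommand{\gL}{\mathrm g^{\mathrm L}}
\newcommand{\gR}{\mathrm g^{\mathrm R}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\fz}{\mathsf c}

\title{Valuations and quantum twist automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jung and Park described the action of the Kimura--Oya quantum twist
automorphism on the localized crystal in terms of PBW data, string data and
$g$-vectors. We give a short proof of their theorem for every symmetrizable
Kac--Moody type. It consists in evaluating three valuations on one Laurent
polynomial, and it uses no quiver Hecke algebras, no cluster mutations and no
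Chamber Ansatz.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\emph{Twist automorphisms} of unipotent cells first appeared in the work of
Berenstein, Fomin and Zelevinsky on total positivity (\cite{BFZ96, BZ97}),
where they are used to recover factorization parameters by the \emph{Chamber
Ansatz}. Kimura and Oya (\cite{KO21}) lifted them to the quantum setting and
proved that the lift permutes the \emph{upper global basis}. A quantum twist
thus permutes the elements of a crystal, and one can ask for this permutation
in coordinates.

Fix a symmetrizable generalized Cartan matrix, a Weyl group element $w$ and a
reduced word $\bfi$ for $w$, of length $m$. Let $\eta_w$ be the quantum twist
automorphism of the localized quantum unipotent coordinate ring
$\tA_q(\n(w))$. The upper global basis of this ring is indexed by the
\emph{localized crystal} $\LB(w)$, and $\eta_w^{-1}$ induces a permutation
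$\cD_w$ of $\LB(w)$. The word $\bfi$ gives four parametrizations of $\LB(w)$
by $\Z^m$: PBW data, string data, and left and right $g$-vectors. Jung and Park
(\cite[Theorem 3.3]{JP25}) computed $\cD_w$ in each of them. Their theorem
amounts to the identities
\begin{equation}\label{Eq: three}
\STR(b)=M\,\gL(b),\qquad \gR(b)=N\,\PBW(b),\qquad \gL(\cD_w(b))=-\gR(b),
\end{equation}
where $M$ and $N$ are explicit unitriangular matrices. It has since been
applied to imaginary elements (\cite{LP26}) and to similarity maps
(\cite{Jung26}).

In the proof of \cite{JP25}, which is the only one we know, these identities
have separate sources. The first is a theorem of Fujita and Oya
(\cite[Theorem 6.5]{FO20}) that rests on the Chamber Ansatz. The other two come
from the theory of simple modules over quiver Hecke algebras
(\cite{KK19, KKOP24}). To use that theory one realizes $\eta_w^{-1}$ as the
duality functor of a rigid localized category (\cite{KKOP21, KKOP23, IO}), and
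then compares the $g$-vectors of simple modules with those of the upper global
basis.

\smallskip

In this paper, we derive all three identities at once, by an elementary
argument inside the quantum group. From the construction of Kimura and Oya we
need only that $\eta_w$ is an algebra automorphism which permutes the basis,
and its values on the minors $D_1,\dots,D_m$ of the initial seed.

The argument runs as follows. PBW data and string data are the values of two
valuations $\pi$ and $\sigma$, and $\pi\circ\eta_w$ is a third valuation. A
computation with extremal vectors shows that on a Laurent monomial
$D^g=D_1^{g_1}\cdots D_m^{g_m}$ they take the values
\[
\pi(D^g)=N^{-1}g,\qquad \pi(\eta_w(D^g))=-N^{-1}g,\qquad \sigma(D^g)=Mg .
\]
Now expand a homogeneous element $x$ in these monomials, and sort its terms
lexicographically by $N^{-1}g$. Then $\pi$ detects the last term and
$\pi\circ\eta_w$ detects the first. Among monomials of equal weight, sorting by
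$Mg$ gives the opposite order, so $\sigma$ also detects the first term. The
first and the last exponent are the two $g$-vectors, and \eqref{Eq: three}
follows. The link between $\sigma$ and $\pi\circ\eta_w$ obtained in this way
holds for every homogeneous element, and not only for basis elements.

Several ingredients are old. The valuation $\pi$ is the degree for the
filtration of De Concini and Kac (\cite{DK90}). The multiplicativity of string
data goes back to \cite{BZ93, Cal02}, and Kaveh (\cite{Kav15}) interpreted them
as a valuation. The closest method is that of Fujita and Oya (\cite{FO20}), who
match the string valuation, at $q=1$, with a lexicographic refinement of the
dominance order. The values of $\pi$ on minors are known (see
\cite{Kim12, GLS13}), and the recursion by which we obtain them is of the kind
used by Goodearl and Yakimov (\cite{GY17}). Twists also play a central role in
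Qin's study of degrees and codegrees (\cite{Qin20}). What we add is the use of
$\pi\circ\eta_w$ as a third valuation, together with the reversal of orders in
Lemma \ref{Lem: order}. This replaces both the Chamber Ansatz and the
categorification.

There are three sections. Section \ref{Sec: prelim} sets up the notation and
states every result that we quote. Section \ref{Sec: val} constructs $\pi$ and
$\sigma$ and evaluates them on minors. Section \ref{Sec: main} contains the
proof of the theorem.

\subsection*{Convention}
\begin{enumerate}
\item We put $[a,b]=\{k\in\Z\mid a\le k\le b\}$. The standard basis of $\Z^m$
is $\bfe_1,\dots,\bfe_m$, and $\bfe_0=0$.
\item The group $\Z^m$ is ordered lexicographically: $\bfa>\bfa'$ if the first
nonzero coordinate of $\bfa-\bfa'$ is positive. This order is compatible with
addition, and it well-orders $\Z_{\ge0}^m$.
\item The ground field is $\kk=\Q(q)$, and $x\doteq y$ means that $x=cy$ for
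some $c\in\kk^\times$.
\end{enumerate}

\section{Preliminaries}\label{Sec: prelim}

\subsection{Quantum unipotent coordinate rings}
Let $U_q(\g)$ be the quantum group of a symmetrizable generalized Cartan matrix
$(a_{i,j})_{i,j\in I}$. We write $\al_i$, $h_i$, $\La_i$ and $s_i$ for the
simple roots, simple coroots, fundamental weights and simple reflections, so
that $a_{i,j}=\langle h_i,\al_j\rangle$, and we put $q_i=q^{(\al_i,\al_i)/2}$.
The negative half $U_q^-(\g)$ has no zero divisors. It carries the automorphisms
$K_i$, given on homogeneous elements by
$K_i(x)=q_i^{\langle h_i,\wt x\rangle}x$, and the linear operators $e_i'$
determined by
\begin{equation}\label{Eq: Leibniz}
e_i'(f_j)=\delta_{i,j},\qquad e_i'(xy)=e_i'(x)\,y+K_i(x)\,e_i'(y).
\end{equation}
Kashiwara's form (\cite{K91}) is the nondegenerate symmetric bilinear form on
$U_q^-(\g)$ with $(1,1)=1$ and $(f_ix,y)=(x,e_i'y)$. We use it to identify the
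quantum unipotent coordinate ring $A_q(\n)$ with $U_q^-(\g)$. The upper global
basis $\{\Gup(b)\mid b\in B(\infty)\}$ satisfies
\begin{equation}\label{Eq: perfect}
(e_i')^{n}\,\Gup(b)\doteq\Gup(\te_i^{\,n}b),\qquad (e_i')^{n+1}\,\Gup(b)=0
\qquad\text{for } n=\varepsilon_i(b)
\end{equation}
(\cite[Lemma 5.1.1]{K93}, \cite[Section 3]{Kim12}).

Throughout, $\bfi=(i_1,\dots,i_m)$ is a reduced word for a Weyl group element
$w$. As in \cite{JP25}, every $i\in I$ is assumed to occur in $\bfi$. We omit
$\bfi$ from the notation. Put $w_k=s_{i_1}\cdots s_{i_k}$, $w_0=1$, and
\[
\beta_k=w_{k-1}\al_{i_k},\qquad F_k=T_{i_1}\cdots T_{i_{k-1}}(f_{i_k}),\qquad
F(\bfa)=F_m^{a_m}\cdots F_1^{a_1}\quad(\bfa\in\Z_{\ge0}^m),
\]
where $T_i$ is the braid symmetry $T'_{i,-1}$ of \cite[Chapter 37]{Lus}. The
elements $F_1,\dots,F_m$ generate the subalgebra $A=A_q(\n(w))$. It is a
Noetherian domain, and we denote its skew field of fractions by $\cF$. Let
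$B(w)=\{b\in B(\infty)\mid\Gup(b)\in A\}$.

\begin{prop}[{\cite[Proposition 38.2.3]{Lus}, \cite{LS91},
\cite[Section 4, Theorems 4.25 and 4.29]{Kim12}}]\label{Prop: PBW}\
\begin{enumerate}
\item The $F(\bfa)$ form a basis of $A$, and
$(F(\bfa),F(\bfa'))=\delta_{\bfa,\bfa'}\prod_k c_k(a_k)$ for certain scalars
$c_k(n)\in\kk^\times$ with $c_k(0)=1$.
\item For $j<k$ there is $n\in\Z$ such that $F_jF_k-q^nF_kF_j$ is a linear
combination of monomials $F(\bfa)$ with $\bfa$ supported on $[j+1,k-1]$.
\item The PBW datum is a bijection $\PBW\colon B(w)\to\Z_{\ge0}^m$, and
\[
\Gup(b)\in\kk^\times F(\PBW(b))+\sum_{\bfa<\PBW(b)}\kk F(\bfa).
\]
\end{enumerate}
\end{prop}

For a dominant weight $\La$, let $V(\La)$ be the irreducible module of highest
weight $\La$. Its contravariant form, for which $e_i$ and $f_i$ are adjoint, is
normalized by $(u_\La,u_\La)=1$. Each $T_i$ acts invertibly on $V(\La)$, moves
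weights by $s_i$, and satisfies $T_i(xu)=T_i(x)T_i(u)$. For $\mu$ in the Weyl
group orbit of $\La$, the weight space of $\mu$ is spanned by the extremal
vector $u_\mu$. The \emph{quantum unipotent minors} are defined by
\[
(D(\mu,\mu'),x)=(u_\mu,xu_{\mu'})\qquad(x\in U_q^-(\g)).
\]
Thus $D(\mu,\mu')$ has weight $\mu-\mu'$, and $D(\mu,\mu)=1$. We put
\[
D_k=D(w_k\La_{i_k},\La_{i_k}),\qquad D_0=1,\qquad C_i=D(w\La_i,\La_i).
\]
Note that $C_i=D_k$ for the last $k$ with $i_k=i$.

\begin{prop}[{\cite[Section 3.2]{KO18}, \cite[Section 6]{Kim12}}]
\label{Prop: minors}\
\begin{enumerate}
\item We have $D(w_k\La_i,w_j\La_i)\in A$ for $0\le j\le k\le m$ and $i\in I$.
\item The minors $D_1,\dots,D_m$ commute up to powers of $q$.
\item For $b\in B(w)$, the products $C_i\,\Gup(b)$ and $\Gup(b)\,C_i$ both
equal $\Gup(b')$ up to powers of $q$, for some $b'\in B(w)$.
\end{enumerate}
\end{prop}

\subsection{Localized crystals}
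Let $\tA=\tA_q(\n(w))\subset\cF$ be obtained from $A$ by inverting all the
$C_i$. Define $\fz_i\in B(w)$ by $\Gup(\fz_i)=C_i$. The \emph{localized
crystal} $\LB(w)$ consists of the symbols $b\cdot\prod_i\fz_i^{n_i}$ with
$b\in B(w)$ and $n_i\in\Z$. Two symbols are identified when the corresponding
products $\Gup(b)\prod_iC_i^{n_i}$ agree up to a power of $q$. Normalized by
suitable powers of $q$, these products form the upper global basis
$\{\Gup(b)\mid b\in\LB(w)\}$ of $\tA$.

The \emph{string datum} of $b\in B(w)$ is $\STR(b)=(t_1,\dots,t_m)$, where
\[
t_k=\varepsilon_{i_k}\bigl(\te_{i_{k-1}}^{\,t_{k-1}}\cdots\te_{i_1}^{\,t_1}b\bigr).
\]
Both $X=\PBW$ and $X=\STR$ are extended to $\LB(w)$ by
\begin{equation}\label{Eq: extension}
X\Bigl(b\cdot\prod_i\fz_i^{n_i}\Bigr)=X(b)+\sum_in_iX(\fz_i).
\end{equation}

\begin{theorem}[{\cite[Theorems 4.13 and 6.1]{KO21}}]\label{Thm: KO}
The quantum twist $\eta_w$ is a $\kk$-algebra automorphism of $\tA$ which
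permutes the upper global basis and satisfies
\begin{equation}\label{Eq: twist}
\eta_w(D_k)\doteq C_{i_k}^{-1}\,D(w\La_{i_k},w_k\La_{i_k})\qquad(k\in[1,m]).
\end{equation}
\end{theorem}

In particular $\eta_w(C_i)\doteq C_i^{-1}$. We write $\eta=\eta_w$ and extend it
to $\cF$. The permutation $\cD=\cD_w$ of $\LB(w)$ is defined by
\begin{equation}\label{Eq: D}
\eta\bigl(\Gup(\cD(b))\bigr)=\Gup(b).
\end{equation}

\subsection{$g$-vectors}\label{Sec: g}
For $k\in[1,m]$, let $k^-$ and $k^+$ be the previous and the next position of
the letter $i_k$ in $\bfi$. If there is no such position, put $k^-=0$ and
$k^+=m+1$ respectively. The exchange matrix of the initial seed has the columns
\[
\bfb_k=\bfe_{k^+}-\bfe_{k^-}+\sum_{r:\,k<r<k^+<r^+}a_{i_r,i_k}\bfe_r
-\sum_{r:\,r<k<r^+<k^+}a_{i_r,i_k}\bfe_r\qquad(k^+\le m).
\]
The \emph{dominance order} (\cite{Qin17}) on $\Z^m$ is given by $g'\preceq g$ if
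$g'-g\in\sum_k\Z_{\ge0}\bfb_k$.

For $g\in\Z^m$ put $D^g=D_1^{g_1}\cdots D_m^{g_m}$. By Proposition
\ref{Prop: minors} (ii), these monomials span a subalgebra $\cT$ of $\cF$. Every
element of $\tA$ has a unique expansion in them; we reprove this in Lemma
\ref{Lem: Laurent}. For $b\in\LB(w)$, the \emph{$g$-vectors} $\gL(b)$ and
$\gR(b)$ are the greatest and the least exponent, for $\preceq$, in the
expansion of $\Gup(b)$. Their existence (\cite{Qin20}) is presupposed by the
statement in \cite{JP25}. We use nothing about them beyond this definition.

Finally, the $m\times m$ matrices $N$ and $M=(m_{p,k})$ of \cite{JP25} are
given by
\[
N\bfe_k=\bfe_k-\bfe_{k^-},\qquad
m_{p,k}=\begin{cases}
\langle h_{i_p},s_{i_{p+1}}\cdots s_{i_k}\La_{i_k}\rangle&\text{if }p\le k,\\
0&\text{if }p>k.
\end{cases}
\]
Both are upper unitriangular, and
\begin{equation}\label{Eq: Ninv}
N^{-1}\bfe_k=\sum_{r\le k,\ i_r=i_k}\bfe_r .
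\end{equation}

\section{Valuations}\label{Sec: val}

In this section, we realize PBW data and string data as valuations and compute
them on minors.

A \emph{valuation} on a $\kk$-algebra $R$ without zero divisors is a map
$\nu\colon R\setminus\{0\}\to\Z^m$ which vanishes on $\kk^\times$ and satisfies
\[
\nu(xy)=\nu(x)+\nu(y),\qquad
\nu(x+y)\le\max\{\nu(x),\nu(y)\}\quad\text{if }x+y\ne0 .
\]
We use two standard consequences of these axioms. First,
\begin{equation}\label{Eq: max}
\begin{gathered}
\text{if $\nu(x_1),\dots,\nu(x_n)$ are pairwise distinct and $n\ge1$, then}\\
x_1+\dots+x_n\ne0\quad\text{and}\quad\nu(x_1+\dots+x_n)=\max_r\nu(x_r).
\end{gathered}
\end{equation}
Second, a valuation on $A$ extends to $\cF$ by $\nu(xy^{-1})=\nu(x)-\nu(y)$. The
extension is denoted by the same letter.

\subsection{PBW valuation}
For $0\ne x\in A$, let $\pi(x)$ be the largest $\bfa$ such that $F(\bfa)$ occurs
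in the expansion of $x$.

\begin{lemma}\label{Lem: pi}
The map $\pi$ is a valuation, and $\pi(\Gup(b))=\PBW(b)$ for all $b\in\LB(w)$.
\end{lemma}

\begin{proof}
Only the additivity on products needs an argument. It is enough to show that a
word in $F_1,\dots,F_m$ of content $\bfc$, that is, with $c_k$ letters $F_k$ for
each $k$, has value $\bfc$. Proposition \ref{Prop: PBW} (ii) swaps an adjacent
pair $F_jF_k$ with $j<k$, at the cost of a power of $q$ and of words whose
content is smaller than $\bfc$. The claim follows by induction on $\bfc$ and on
the number of pairs out of order. The last assertion follows from Proposition
\ref{Prop: PBW} (iii) and \eqref{Eq: extension}.
\end{proof}

Let $A_{>j}$ be the span of the $F(\bfa)$ with $a_1=\dots=a_j=0$.

\begin{lemma}\label{Lem: recursion}
Fix $i\in I$ and $k\in[1,m]$, and put $\Delta_j=D(w_k\La_i,w_j\La_i)$ for
$j\in[0,k]$. Then $\Delta_j\in A_{>j}$, and
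\begin{equation}\label{Eq: recursion}
\Delta_{j-1}\in\kk^\times\Delta_jF_j+A_{>j}\qquad
\text{if $j\in[1,k]$ and $i_j=i$.}
\end{equation}
\end{lemma}

\begin{proof}
Write $u_j=u_{w_j\La_i}$. If $r\le j$, then $w_j^{-1}\beta_r$ is a negative
root, so $w_j\La_i-\beta_r$ is not a weight of $V(\La_i)$ and $F_ru_j=0$. Hence
$(\Delta_j,F(\bfa))=(u_k,F(\bfa)u_j)$ vanishes unless $a_1=\dots=a_j=0$. Since
$\Delta_j\in A$ and the $F(\bfa)$ are orthogonal, we get $\Delta_j\in A_{>j}$.

Suppose that $i_j=i$. Applying $T_{i_1}\cdots T_{i_{j-1}}$ to the nonzero vector
$f_iu_{\La_i}$ gives $F_ju_{j-1}=cu_j$ with $c\ne0$. Hence $F_j^2u_{j-1}=0$.
Write $\Delta_{j-1}=\sum_{n\ge0}x_nF_j^n$ with $x_n\in A_{>j}$. For every
$y\in A_{>j}$, Proposition \ref{Prop: PBW} (i) gives
\[
c_j(n)\,(x_n,y)=(\Delta_{j-1},yF_j^n)=(u_k,yF_j^nu_{j-1})=
\begin{cases}c\,(\Delta_j,y)&\text{if }n=1,\\ 0&\text{if }n\ge2.\end{cases}
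\]
The form is nondegenerate on $A_{>j}$. Therefore $x_1\doteq\Delta_j$, and
$x_n=0$ for $n\ge2$.
\end{proof}

\begin{corollary}\label{Cor: pi}\
\begin{enumerate}
\item We have $\pi(D_k)=N^{-1}\bfe_k$ and $\pi(\eta(D_k))=-N^{-1}\bfe_k$ for
$k\in[1,m]$.
\item The map $\PBW\colon\LB(w)\to\Z^m$ is bijective.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) In Lemma \ref{Lem: recursion} we have $\Delta_k=1$, and
$\Delta_{j-1}=\Delta_j$ if $i_j\ne i$. If $i_j=i$, then \eqref{Eq: recursion}
gives $\pi(\Delta_{j-1})=\pi(\Delta_j)+\bfe_j$, because the first $j$
coordinates of $\pi$ vanish on $A_{>j}$. Thus
\[
\pi\bigl(D(w_k\La_i,w_j\La_i)\bigr)=\sum_{j<r\le k,\ i_r=i}\bfe_r .
\]
Both formulas now follow from \eqref{Eq: Ninv} and \eqref{Eq: twist}.

(ii) By (i), multiplication by $\prod_i\fz_i$ adds $(1,\dots,1)$ to the PBW
datum. By Proposition \ref{Prop: minors} (iii), it moves any element of $\LB(w)$
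into $B(w)$ when repeated often enough. So (ii) follows from the bijectivity of
$\PBW\colon B(w)\to\Z_{\ge0}^m$.
\end{proof}

\subsection{String valuation}
For $0\ne x\in U_q^-(\g)$, put
\[
\sigma(x)=\max\bigl\{(t_1,\dots,t_m)\in\Z_{\ge0}^m\bigm|
(e'_{i_m})^{t_m}\cdots(e'_{i_1})^{t_1}x\ne0\bigr\}.
\]
In other words, we apply $e'_{i_1}$ as often as possible, then $e'_{i_2}$, and
so on.

\begin{lemma}\label{Lem: sigma}\
\begin{enumerate}
\item The map $\sigma$ is a valuation, and $\sigma(\Gup(b))=\STR(b)$ for all
$b\in\LB(w)$.
\item We have $\sigma(D_k)=M\bfe_k$ for $k\in[1,m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality for sums is clear. For products we use induction on the
length of the word. Put $\partial=e'_{i_1}$, and let $r$ and $t$ be maximal with
$\partial^rx\ne0$ and $\partial^ty\ne0$. By \eqref{Eq: Leibniz} and the
$q$-binomial formula,
\[
\partial^{r+t}(xy)\doteq K_{i_1}^t(\partial^rx)\,\partial^ty\ne0,\qquad
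\partial^{r+t+1}(xy)=0 .
\]
The automorphism $K_{i_1}$ commutes with each $e_j'$ up to a nonzero scalar, so
it preserves the map $\sigma$ attached to $(i_2,\dots,i_m)$. The induction
hypothesis now gives $\sigma(xy)=\sigma(x)+\sigma(y)$. The second assertion
follows from \eqref{Eq: perfect} and \eqref{Eq: extension}.

(ii) Let $\La=\La_{i_k}$ and $\mu_p=s_{i_p}\cdots s_{i_k}\La$ for
$p\in[1,k+1]$, so that $\mu_{k+1}=\La$. For $u\in V(\La)$ define $D_u$ by
$(D_u,x)=(u,xu_\La)$. The map $u\mapsto D_u$ is injective, and
$e_i'D_u=D_{e_iu}$. Since $\bfi$ is reduced,
$m_{p,k}=\langle h_{i_p},\mu_{p+1}\rangle\ge0$ for $p\le k$, and so
\[
e_{i_p}^{\,m_{p,k}}u_{\mu_p}\doteq u_{\mu_{p+1}},\qquad e_{i_p}u_{\mu_{p+1}}=0 .
\]
Starting from $D_k=D_{u_{\mu_1}}$, the first $k$ steps therefore have lengths
$m_{1,k},\dots,m_{k,k}$. They end at a multiple of $D_{u_\La}=1$, which is
killed by every $e_i'$.
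\end{proof}

\section{Twist automorphisms and Laurent expansions}\label{Sec: main}

In this section, we apply $\pi$, $\pi\circ\eta$ and $\sigma$ to Laurent
expansions and deduce the theorem. By Corollary \ref{Cor: pi} and Lemma
\ref{Lem: sigma}, for all $g\in\Z^m$ we have
\begin{equation}\label{Eq: monomials}
\pi(D^g)=N^{-1}g,\qquad\pi(\eta(D^g))=-N^{-1}g,\qquad\sigma(D^g)=Mg .
\end{equation}
The following fact is well known from the cluster structure of $A$
(\cite{GLS13, GY17}), but Lemma \ref{Lem: recursion} gives it directly.

\begin{lemma}\label{Lem: Laurent}
The monomials $D^g$ are linearly independent, and $\tA\subset\cT$.
\end{lemma}

\begin{proof}
The independence follows from \eqref{Eq: monomials} and \eqref{Eq: max}. The
algebra $\eta(\cT)$ contains $C_i^{\pm1}\doteq\eta(C_i^{\mp1})$. Given
$j\in[1,m]$, take $k=m$ and $i=i_j$ in Lemma \ref{Lem: recursion}. By
\eqref{Eq: twist}, the elements $\Delta_j\doteq C_i\,\eta(D_j)$ and
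$\Delta_{j-1}\doteq C_i\,\eta(D_{j^-})$ are units of $\eta(\cT)$. So
\eqref{Eq: recursion} gives $F_j\in\eta(\cT)$, by descending induction on $j$.
Hence $\tA\subset\eta(\cT)$, and we apply $\eta^{-1}$.
\end{proof}

\begin{lemma}\label{Lem: order}\
\begin{enumerate}
\item If $\bfa\in\Z^m$ satisfies $\bfa>0$ and $\sum_ra_r\beta_r=0$, then
$MN\bfa<0$.
\item We have $N^{-1}\bfb_k>0$ whenever $k^+\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrix $MN$ is upper unitriangular with entries $m_{p,r}-m_{p,r^-}$,
where $m_{p,0}=0$. Let $p<r$. Then
$m_{p,r^-}=\langle h_{i_p},s_{i_{p+1}}\cdots s_{i_{r-1}}\La_{i_r}\rangle$.
Indeed, the reflections in positions strictly between $r^-$ and $r$ fix
$\La_{i_r}$, and both sides vanish if $r^-<p$. With
$\beta_p^\vee=w_{p-1}h_{i_p}=-w_ph_{i_p}$, we obtain
\begin{equation}\label{Eq: MN}
(MN)_{p,r}=-\langle h_{i_p},s_{i_{p+1}}\cdots s_{i_{r-1}}\al_{i_r}\rangle
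=\langle\beta_p^\vee,\beta_r\rangle\qquad(p<r).
\end{equation}
Since $\sum_ra_r\beta_r=0$ and $\langle\beta_p^\vee,\beta_p\rangle=2$, it
follows that
\[
(MN\bfa)_p=a_p+\sum_{r>p}\langle\beta_p^\vee,\beta_r\rangle a_r
=-a_p-\sum_{r<p}\langle\beta_p^\vee,\beta_r\rangle a_r .
\]
So the first nonzero coordinate of $MN\bfa$ is the negative of that of $\bfa$.

(ii) The vector $\bfe_k+\bfe_{k^+}+\sum_{k<r<k^+}a_{i_r,i_k}\bfe_r$ is positive.
Its image under $N$ is
\[
\bfe_{k^+}-\bfe_{k^-}+\sum_{k<r<k^+}a_{i_r,i_k}(\bfe_r-\bfe_{r^-}).
\]
Here the terms with the same letter $i_r$ telescope, and what remains is
$\bfb_k$.
\end{proof}

Let $x\in\tA$ be nonzero and homogeneous, and write $x=\sum_{g\in E}c_gD^g$ with
all $c_g\ne0$. We denote by $g_{\min}(x)$ and $g_{\max}(x)$ the elements of $E$
at which $N^{-1}g$ is smallest and largest.

\begin{prop}\label{Prop: key}
For every nonzero homogeneous $x\in\tA$ we have
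\[
\pi(x)=N^{-1}g_{\max}(x),\qquad
\pi(\eta(x))=-N^{-1}g_{\min}(x),\qquad
\sigma(x)=M\,g_{\min}(x).
\]
\end{prop}

\begin{proof}
By \eqref{Eq: monomials}, each of the valuations $\pi$, $\pi\circ\eta$ and
$\sigma$ takes distinct values on the terms of $x$. By \eqref{Eq: max}, its
value on $x$ is the largest of these. This proves the first two formulas.

For the third, we have $\wt D_k=-\sum_{r\le k,\,i_r=i_k}\beta_r$, so that
$\wt D^g=-\sum_r(N^{-1}g)_r\beta_r$ by \eqref{Eq: Ninv}. All terms of $x$ have
the same weight, as one sees by clearing denominators and using the independence
of the $D^g$. For $g\in E\setminus\{g_{\min}(x)\}$, Lemma \ref{Lem: order} (i)
therefore applies to $\bfa=N^{-1}(g-g_{\min}(x))$. It gives
$Mg<M\,g_{\min}(x)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{JP25}}]\label{Thm: main}
The maps $\PBW$, $\STR$, $\gL$ and $\gR$ are bijections from $\LB(w)$ to $\Z^m$,
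and the identities \eqref{Eq: three} hold. With $\psi=\STR\circ\PBW^{-1}$, every
$b\in\LB(w)$ satisfies
\begin{enumerate}
\item $\gL(b)=M^{-1}\circ\psi\circ N^{-1}\,(\gR(b))$,
\item $\gL(\cD(b))=-N\circ\psi^{-1}\circ M\,(\gL(b))$,
\item $\gR(\cD(b))=N\circ\psi^{-1}\circ M\,(-\gR(b))$,
\item $\PBW(\cD(b))=\psi^{-1}\circ M\circ N\,(-\PBW(b))$,
\item $\STR(\cD(b))=-M\circ N\circ\psi^{-1}\,(\STR(b))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $x=\Gup(\cD(b))$, so that $\eta(x)=\Gup(b)$ by \eqref{Eq: D}. The last two
formulas of Proposition \ref{Prop: key}, together with Lemmas \ref{Lem: pi} and
\ref{Lem: sigma}, give
\begin{equation}\label{Eq: core}
\STR(\cD(b))=-MN\,\PBW(b).
\end{equation}
As $\PBW$ is bijective, so is $\STR$. Both (iv) and (v) are restatements of
\eqref{Eq: core}.

Now take $x=\Gup(b)$. By Lemma \ref{Lem: order} (ii), if $g'\preceq g$ then
$N^{-1}g'\ge N^{-1}g$. Hence $\gL(b)=g_{\min}(x)$ and $\gR(b)=g_{\max}(x)$, and
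Proposition \ref{Prop: key} gives
\[
\STR(b)=M\,\gL(b),\qquad\gR(b)=N\,\PBW(b).
\]
These equalities show that $\gL$ and $\gR$ are bijective and that (i) holds.
They also turn \eqref{Eq: core} into $\gL(\cD(b))=-\gR(b)$, which completes
\eqref{Eq: three}. Finally, (i) says that
$\gR=N\circ\psi^{-1}\circ M\circ\gL$. Evaluating this at $b$ gives (ii), and
evaluating it at $\cD(b)$ gives (iii).
\end{proof}

\begin{remark}\
\begin{enumerate}
\item The proof of \eqref{Eq: core}, and hence of (iv) and (v), does not use the
existence of $g$-vectors. It shows that $\sigma(x)=-MN\,\pi(\eta(x))$ for every
nonzero homogeneous $x\in\tA$.
\item For $p<r$, applying one reflection at a time and using \eqref{Eq: MN}
gives
\[
s_{i_{p+1}}\cdots s_{i_{r-1}}\al_{i_r}=\sum_{p<j\le r}(MN)_{j,r}\,\al_{i_j}.
\]
Pairing with $h_{i_p}$ shows that $(MN)^{-1}$ is the upper unitriangular matrix
with entries $a_{i_p,i_j}$ above the diagonal. So if
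$\STR(b)=(t_1,\dots,t_m)$, then \eqref{Eq: core} becomes
\[
\PBW(\cD^{-1}(b))_p=-t_p-\sum_{j>p}a_{i_p,i_j}t_j .
\]
In finite type, the right-hand side is the linear part of Morier-Genoud's
formula for the Sch\"utzenberger involution (\cite{MG08}).
\end{enumerate}
\end{remark}

\begin{example}
In type $A_2$ with $\bfi=(1,2,1)$, we have
\[
D_1=f_1,\qquad D_2=\frac{f_1f_2-qf_2f_1}{1-q^2},\qquad
D_3=\frac{f_2f_1-qf_1f_2}{1-q^2}.
\]
The element $x=f_2$ has the expansion $x=D_1^{-1}D_2+qD_1^{-1}D_3$. The three
valuations take the following values on its two terms.
\[
\begin{array}{c|ccc}
&\pi&\pi\circ\eta&\sigma\\ \hline
D_1^{-1}D_2&(-1,1,0)&(1,-1,0)&(0,1,0)\\
D_1^{-1}D_3&(0,0,1)&(0,0,-1)&(-1,1,1)
\end{array}
\]
The maximum of $\pi$ is attained on the second term. The maxima of
$\pi\circ\eta$ and $\sigma$ are attained on the first. Thus $f_2$ has PBW datum
$(0,0,1)$ and string datum $(0,1,0)$, and $\eta(f_2)$ has PBW datum $(1,-1,0)$,
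that is, $\eta(f_2)\doteq C_2^{-1}f_1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BFZ96} A. Berenstein, S. Fomin and A. Zelevinsky,
\emph{Parametrizations of canonical bases and totally positive matrices},
Adv. Math. \textbf{122} (1996), 49--149.

\bibitem{BZ93} A. Berenstein and A. Zelevinsky,
\emph{String bases for quantum groups of type $A_r$},
Adv. Soviet Math. \textbf{16} (1993), 51--89.

\bibitem{BZ97} A. Berenstein and A. Zelevinsky,
\emph{Total positivity in Schubert varieties},
Comment. Math. Helv. \textbf{72} (1997), 128--166.

\bibitem{Cal02} P. Caldero,
\emph{Toric degenerations of Schubert varieties},
Transform. Groups \textbf{7} (2002), 51--60.

\bibitem{DK90} C. De Concini and V. G. Kac,
\emph{Representations of quantum groups at roots of $1$},
Progr. Math. \textbf{92}, Birkh\"auser, 1990, 471--506.

\bibitem{FO20} N. Fujita and H. Oya,
\emph{Newton--Okounkov polytopes of Schubert varieties arising from cluster
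structures}, arXiv:2002.09912.

\bibitem{GLS13} C. Gei\ss, B. Leclerc and J. Schr\"oer,
\emph{Cluster structures on quantum coordinate rings},
Selecta Math. (N.S.) \textbf{19} (2013), 337--397.

\bibitem{GY17} K. R. Goodearl and M. T. Yakimov,
\emph{Quantum cluster algebra structures on quantum nilpotent algebras},
Mem. Amer. Math. Soc. \textbf{247} (2017), no. 1169.

\bibitem{IO} T. Ishibashi and H. Oya,
\emph{Wilson lines and their Laurent positivity},
arXiv:2011.14260v2, Appendix B.

\bibitem{Jung26} W.-S. Jung,
\emph{Similarity maps and quantum twists on localized crystals},
arXiv:2611.36491.

\bibitem{JP25} W.-S. Jung and E. Park,
\emph{Crystals and quantum twist automorphisms}, arXiv:2507.01306.

\bibitem{K91} M. Kashiwara,
\emph{On crystal bases of the $q$-analogue of universal enveloping algebras},
Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{K93} M. Kashiwara,
\emph{Global crystal bases of quantum groups},
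Duke Math. J. \textbf{69} (1993), 455--485.

\bibitem{KK19} M. Kashiwara and M. Kim,
\emph{Laurent phenomenon and simple modules of quiver Hecke algebras},
Compos. Math. \textbf{155} (2019), 2263--2295.

\bibitem{KKOP21} M. Kashiwara, M. Kim, S.-j. Oh and E. Park,
\emph{Localizations for quiver Hecke algebras},
Pure Appl. Math. Q. \textbf{17} (2021), 1465--1548.

\bibitem{KKOP23} M. Kashiwara, M. Kim, S.-j. Oh and E. Park,
\emph{Localizations for quiver Hecke algebras II},
Proc. Lond. Math. Soc. \textbf{127} (2023), 1134--1184.

\bibitem{KKOP24} M. Kashiwara, M. Kim, S.-j. Oh and E. Park,
\emph{Laurent family of simple modules over quiver Hecke algebras},
Compos. Math. \textbf{160} (2024), 1916--1940.

\bibitem{Kav15} K. Kaveh,
\emph{Crystal bases and Newton--Okounkov bodies},
Duke Math. J. \textbf{164} (2015), 2461--2506.

\bibitem{Kim12} Y. Kimura,
\emph{Quantum unipotent subgroup and dual canonical basis},
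Kyoto J. Math. \textbf{52} (2012), 277--331.

\bibitem{KO18} Y. Kimura and H. Oya,
\emph{Quantum twist maps and dual canonical bases},
Algebr. Represent. Theory \textbf{21} (2018), 589--604.

\bibitem{KO21} Y. Kimura and H. Oya,
\emph{Twist automorphisms on quantum unipotent cells and dual canonical bases},
Int. Math. Res. Not. (2021), no. 9, 6772--6847.

\bibitem{LP26} K.-H. Lee and E. Park,
\emph{Imaginary elements and crystals for quantum groups}, arXiv:2610.32040.

\bibitem{LS91} S. Levendorskii and Y. Soibelman,
\emph{Algebras of functions on compact quantum groups, Schubert cells and
quantum tori}, Comm. Math. Phys. \textbf{139} (1991), 141--170.

\bibitem{Lus} G. Lusztig,
\emph{Introduction to quantum groups}, Progr. Math. \textbf{110},
Birkh\"auser, 1993.

\bibitem{MG08} S. Morier-Genoud,
\emph{Geometric lifting of the canonical basis and semitoric degenerations of
Richardson varieties}, Trans. Amer. Math. Soc. \textbf{360} (2008), 215--235.

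\bibitem{Qin17} F. Qin,
\emph{Triangular bases in quantum cluster algebras and monoidal
categorification conjectures}, Duke Math. J. \textbf{166} (2017), 2337--2442.

\bibitem{Qin20} F. Qin,
\emph{Dual canonical bases and quantum cluster algebras}, arXiv:2003.13674.

\end{thebibliography}

\end{document}
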